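\documentclass[12pt,letterpaper]{amsart}

\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\del}[1]{\frac{\partial}{\partial #1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theorema}{Theorem A}

\theoremstyle{remark}
\newtheorem{exem}[theorem]{Example}

\title[Complete vector fields without separatrices]{Complete vector fields
without separatrices: a short proof of Guillot's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guillot proved that a normal complex surface carrying a complete holomorphic
vector field without separatrices at a singular point is a contracted Kato
surface. We give a short proof that needs neither the classification of
semicomplete germs nor the dynamics of vector fields on Kato surfaces. One
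normal form, obtained from the implicit function theorem, suffices to describe
the exceptional divisor. The Kato data is then written down in terms of a first
integral and a time function, and the flow exhibits the associated compact
surface as a one-sheeted covering of the resolution.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{separatrix} of a holomorphic foliation through a point of a surface is
a germ of irreducible analytic curve that contains the point and is tangent to
the foliation. The search for such curves goes back to Briot and Bouquet. At a
smooth point of the surface there is always one, by the theorem of Camacho and
Sad~\cite{CS}. Camacho~\cite{camacho} extended this to the normal singularities
whose resolution graph is a tree, and showed that it may fail when the graph
has a cycle.

It may fail even for the foliation of a complete vector field. Some Kato
surfaces carry holomorphic vector fields, and the contraction of their rational
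curves can produce a singular point without
separatrices~\cite[Lemme~2.2]{DOT1}. Guillot discovered that there are no other
examples, compact or not~\cite[Thm.~A]{guillot}:

\begin{theorema}[Guillot]
Let $X$ be a complete holomorphic vector field on a connected normal complex
analytic space $S$ of dimension two, and let $p$ be a singular point of $S$.
Suppose that no separatrix of the foliation induced by $X$ passes through $p$.
Then the minimal resolution of $S$ at $p$ is a Kato surface. In particular, $S$
is compact and has no other singular point.
\end{theorema}

The proof in~\cite{guillot}, the only one that we know of, has three stages.
The exceptional divisor is first described by means of the list of reduced
semicomplete germs and of the theory of leafwise affine structures of Guillot
and Rebelo~\cite{GR}. Its cycle is then cut open, and the resulting tree is
contracted by a combinatorial induction; this embeds a neighborhood of the
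divisor in a Kato surface. Finally, the embedding is made global by studying
how the orbits in a Kato surface accumulate on the rational curves, and the
domains of time that they spend near them.

We keep the outline and replace the tools of each stage.
\begin{itemize}
\item No list of local models is needed. We use a single normal form, and prove
it directly (Lemma~\ref{normalform}).
\item The contraction is given by a formula. Its components come from a first
integral and a time function, continued analytically along the tree
(Lemma~\ref{contraction}). The resolution need not be minimal in any sense.
\item No dynamics is needed. Formula~(\ref{Psi}) defines at once a local
biholomorphism from a compact surface to the resolution. Such a map is a
covering, and we find a fiber with one point.
\end{itemize}
The results that we quote are the classical ones on resolutions and on reduced
singularities of foliations, recalled in~\S\ref{sec:res}, and the factorization
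of bimeromorphic morphisms into blowups.\\

Several ideas are borrowed. The orientation of the dual graph, the corner where
the cycle is cut and the cap that closes the cut are Guillot's~\cite{guillot}.
Our normal form is the finite ramification model of~\cite{GR}, and our
exponents are the reciprocals of the ramification indices of that article.
Deducing local restrictions from the single-valuedness of the solutions is an
idea of Rebelo~\cite{rebelo}; for singular points like those of
Lemma~\ref{normalform}, in the wider setting of uniformizable foliated affine
structures, see Deroin and Guillot~\cite[\S4.2]{DG}. The linear algebra that
produces the cycle is that of the proofs of the separatrix theorem
in~\cite{toma} and~\cite{santos}. On compact surfaces of class VII, Dloussky,
Oeljeklaus and Toma~\cite{DOT2} already used the flow to parametrize the
complement of the curves and to recover a contracting germ.\\

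Section~\ref{sec:gen} fixes the resolution and contains the local analysis. The
exceptional divisor is described in Section~\ref{sec:cycle}, and Theorem~A is
proved in Section~\ref{sec:kato}.

\section{Generalities}\label{sec:gen}

\subsection{Resolutions and reduced singularities}\label{sec:res}

From now on, $S$, $p$ and $X$ are as in Theorem~A. The singular points of $S$
are isolated, so the flow fixes each of them. We remove those different from
$p$, and resolve $p$. This gives a connected smooth surface $M$ with a compact
connected exceptional curve $D$, whose intersection matrix is negative
definite~\cite[Ch.~III, \S2]{BHPV}. The flow $\phi_t$ of $X$ acts on
$M\setminus D$ for all $t\in\C$.

Let $\F$ be the induced foliation on $M$. The hypothesis on $p$ implies that
\emph{every separatrix of $\F$ through a point of $D$ is contained in $D$}.
Consequently, all the components of $D$ are invariant by $\F$.

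Vector fields on a normal surface lift holomorphically to its minimal
resolution~\cite[Prop.~1.2]{BW}, and stay holomorphic when one of their zeros
is blown up. Starting from the minimal resolution, we apply at the points of
$D$ the embedded resolution of curves and then Seidenberg's
theorem~\cite[Ch.~1]{brunella}. Only zeros of $X$ are blown up in the process.
We may thus assume that:
\begin{itemize}
\item $X$ is holomorphic on $M$ and the components of $D$ are smooth;
\item along $D$, the union of $D$ and the curve of zeros of $X$ has normal
crossings;
\item the singularities of $\F$ on $D$ are \emph{reduced}: if $X=fY$, where $Y$
has an isolated zero, then $Y$ has an eigenvalue $\lambda\neq0$, and the other
eigenvalue $\mu$ satisfies $\mu/\lambda\notin\mathbf{Q}_{>0}$.
\end{itemize}

We recall the following from~\cite[Chs.~1 and~3]{brunella}. A
\emph{non-degenerate} reduced singularity ($\mu\ne0$) has exactly two
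separatrices, smooth and transverse. A \emph{saddle-node} ($\mu=0$) has a
smooth \emph{strong} separatrix, tangent to the eigenspace of $\lambda$, and at
most one other, the \emph{weak} one, which is smooth and transverse to it. Each
point $q$ of a smooth invariant curve $C$ has a Camacho--Sad index $\CS(C,q)$.
It is $0$ at regular points of $\F$, and is $\mu/\lambda$ when $C$ is tangent
to the eigenspace of $\lambda\neq0$. For compact $C$,
\begin{equation}\label{cs}
\sum_{q\in C}\CS(C,q)=C^2.
\end{equation}

A point where two components of $D$ meet will be called a \emph{corner}. A
singularity of $\F$ on $D$ that is not a corner has only one separatrix, so it
is a saddle-node with strong separatrix in $D$. Hence \emph{the Camacho--Sad
indices vanish away from the corners}.

\subsection{A normal form at the corners}

At a corner, take coordinates with $D=\{xy=0\}$ and write
\[
X=fY,\qquad f=x^ay^b\cdot(\text{unit}),\qquad Y=g\,x\del{x}+h\,y\del{y},
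\]
with $Y$ having an isolated zero. Its eigenvalues are $\lambda=g(0)$ and
$\mu=h(0)$. The function $Yf/f$ is holomorphic, and its value at the origin is
\[
\delta=a\lambda+b\mu.
\]
We call the corner \emph{parabolic} if $\delta=0$ and \emph{monomial}
otherwise. This does not depend on the choices.

\begin{lemma}\label{normalform}
At a monomial corner there are coordinates in which $D=\{xy=0\}$ and
\begin{equation}\label{monomial}
X=x^ay^b\left(nx\del{x}-my\del{y}\right),\qquad bm-an=1,
\end{equation}
with $m$ and $n$ positive integers.
\end{lemma}

\begin{proof}
We may suppose that $\lambda\neq0$ and, after moving a unit from $Y$ to $f$,
that $g\equiv\lambda$ and $\delta=-1$. Since $Y(0)=0$, the flow $\psi_s$ of $Y$
is defined for $|s|<7$ on a neighborhood of the origin. Put
\[
F(s,\xi)=\int_0^s\frac{f(\xi)}{f(\psi_r\xi)}\,dr .
\]
The integrand is the exponential of the integral of $-Yf/f$ along the orbit of
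$\xi$. It is therefore holomorphic in $(r,\xi)$, and equals $e^r$ for $\xi=0$.
Thus $F(s,0)=e^s-1$, and the implicit function theorem gives a holomorphic germ
$s(\xi)$ with $s(0)=2\pi i$ and $F(s(\xi),\xi)=0$. For $\xi\notin D$, the
relation $Y=X/f$ gives
\[
\psi_s(\xi)=\phi_{F(s,\xi)/f(\xi)}(\xi),
\]
so that $\psi_{s(\xi)}(\xi)=\xi$. The first coordinate of this equality reads
$e^{\lambda s(\xi)}=1$. Hence $s(\xi)$ is constant, and
\begin{equation}\label{periodic}
\psi_{2\pi i}=\mathrm{id},\qquad F(2\pi i,\cdot)=0.
\end{equation}

In particular, $\lambda$ and $\mu$ are integers. The average
$\frac{1}{2\pi i}\int_0^{2\pi i}e^{-\mu s}\,y\circ\psi_s\,ds$ is the product of
$y$ and a unit, and $Y$ multiplies it by $\mu$. Taking it as the second
coordinate, we get $Y=\lambda x\,\partial/\partial x+\mu y\,\partial/\partial y$.
The zero of $Y$ is isolated and reduced, so $\lambda\mu<0$. Up to exchanging
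the coordinates, $\lambda=n$ and $\mu=-m$ with $m,n>0$, and $\delta=-1$ means
that $bm-an=1$.

Each monomial is now an eigenfunction of $Y$, with an integer eigenvalue. By
the second equality in~(\ref{periodic}), no monomial of eigenvalue $0$ occurs
in the Laurent series of $1/f$. Dividing each term of this series by its
eigenvalue, we obtain a function $t=vx^{-a}y^{-b}$, with $v$ a unit, such that
$Yt=1/f$, that is, $Xt=1$. In the new coordinates $(xv^n,yv^{-m})$, the first
integral $x^my^n$ keeps its expression and $t$ becomes $x^{-a}y^{-b}$. The
equations
\begin{equation}\label{pair}
X(x^my^n)=0,\qquad X(x^{-a}y^{-b})=1
\end{equation}
determine $X$, and they are satisfied by~(\ref{monomial}).
\end{proof}

\subsection{Exponents}\label{sec:exp}

Let $C$ be a component of $D$, and $b\geq0$ the order of vanishing of $X$ along
it. The leading term of $X$ along $C$ is a non-zero holomorphic section of
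$TC\otimes\mathcal{O}(-bC)|_C$, a line bundle of degree $\chi(C)-bC^2$. Let
$\nu(C,q)$ be the order of this section at $q$, and define the \emph{exponent}
\[
\alpha(C,q)=1-\nu(C,q)-b\,\CS(C,q).
\]
By~(\ref{cs}),
\begin{equation}\label{ph}
\sum_{q\in C}\bigl(1-\alpha(C,q)\bigr)=\chi(C).
\end{equation}
Every point $q\in C$ falls into one of three classes.
\begin{enumerate}
\item[(i)] \emph{Ordinary points}, where $\nu(C,q)=0$. In flow-box coordinates,
$D=\{y=0\}$ and $X=y^b\,\partial/\partial x$. The exponent is $1$.
\item[(ii)] \emph{Monomial corners}. In~(\ref{monomial}), the curve $\{y=0\}$
has index $-m/n$ and exponent $-a+bm/n=1/n$. Likewise, $\{x=0\}$ has exponent
$-1/m$. We say that the corner is a \emph{pole} of the component containing
$\{x=0\}$, and that this component is a \emph{child} of the other one.
\item[(iii)] \emph{All the other points. Their exponents are integers $\leq0$.}
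\end{enumerate}
Let us check (iii). Away from the corners, $\alpha=1-\nu\leq0$. At a parabolic
corner, let $C=\{y=0\}$. If $\lambda\neq0$, then $\alpha=-a-b\mu/\lambda=0$. If
$\lambda=0$, then $\delta=0$ forces $b=0$, and $\alpha=1-\nu\leq-1$.

In this last case we call the component $C$ \emph{weak}. The restriction $X|_C$
is then a non-zero vector field with a multiple zero on a compact curve, so it
has no other zero. Thus \emph{a weak component contains only one singularity of
$\F$}. By Lemma~\ref{normalform}, a corner that is a saddle-node is parabolic.
One of its two components is therefore weak, and the other one is not.

\section{The cycle of invariant curves}\label{sec:cycle}

The dual graph of $D$ has the components as vertices and the corners as edges.
It is described by the following result.

\begin{prop}\label{structure}
Every component $C$ of $D$ has a pole, and:
\begin{enumerate}
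\item[(a)] The curve $C$ is rational and its pole is unique. If $-1/m_C$ is the
exponent of the pole, all the other points of $C$ are ordinary points or
monomial corners. They have exponent $1$, with the exception, when $m_C\geq2$,
of exactly one corner of exponent $1/m_C$.
\item[(b)] There is a component $C_0$ with $m_{C_0}\geq 2$, and a child $C_1$
of $C_0$ whose pole $q_0$ satisfies $\alpha(C_0,q_0)=1$, such that the dual
graph deprived of the edge $q_0$ is a tree. In this tree, every component is
reached from $C_1$ by passing repeatedly to a child.
\end{enumerate}
\end{prop}

\subsection*{Components with a pole}
We first prove (a) for any component $C$ that has a pole, say of exponent
$-1/m$. By~(\ref{ph}), the numbers $1-\alpha(C,q)$ at the other points add up
to $\chi(C)-1-1/m$. By (i)--(iii), each of them is either $0$ or at least
$1/2$. Hence $\chi(C)=2$, their sum is $1-1/m<1$, and at most one of them is
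non-zero. In particular, all these points have positive exponent, and (a)
follows. Note that \emph{every corner of $C$ other than its pole is the pole of
a child of $C$}.

\subsection*{Finding a cycle}
Let $\Gamma$ be the dual graph of the union of the components that are not
weak. By~\S\ref{sec:exp}, $\Gamma$ is non-empty, its edges are non-degenerate
singularities, and all the other points of its components have Camacho--Sad
index $0$. To an edge $q$ of $\Gamma$, oriented from $C$ to $C'$, attach the
number $-\CS(C,q)$. Reversing the edge inverts this number.

Suppose that the product of these numbers along every cycle of $\Gamma$ is $1$.
We can then choose $c_C\in\C^*$, for the vertices $C$ of $\Gamma$, so that
$c_{C'}=-\CS(C,q)\,c_C$ for every oriented edge. By~(\ref{cs}), the complex
divisor $R=\sum c_CC$ satisfies
\[
R\cdot C=c_C\Bigl(C^2-\sum_{q\in C}\CS(C,q)\Bigr)=0
\]
for every vertex $C$ of $\Gamma$. This is impossible, because the intersection
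matrix of these curves is invertible. Hence $\Gamma$ has a cycle of distinct
components $C_i$ and distinct corners $q_i\in C_i\cap C_{i+1}$, indexed by
$\mathbf{Z}/l\mathbf{Z}$, with
\[
\rho=\prod_i\bigl(-\CS(C_i,q_i)\bigr)\neq1.
\]

\subsection*{Orienting the cycle}
Suppose that all the $q_i$ are parabolic, and let $b_i$ be the order of $X$
along $C_i$. Parabolicity means that $b_{i+1}=-\CS(C_i,q_i)\,b_i$. If some
$b_i$ is non-zero, this gives $\rho=1$. If they all vanish, $X|_{C_i}$ has
simple zeros at $q_i$ and $q_{i-1}$. Then $C_i$ is rational, and the
eigenvalues at these zeros are opposite, say $\lambda_i$ and $-\lambda_i$. Thus
$-\CS(C_i,q_i)=\lambda_{i+1}/\lambda_i$, and again $\rho=1$.

Some $q_i$ is therefore monomial. Up to reversing the cycle, it is the pole of
$C_{i+1}$. By the first step, $q_{i+1}$ is then the pole of $C_{i+2}$, and so
on around the cycle. Write $m_i=m_{C_i}$ and $\alpha(C_i,q_i)=1/n_i$, so that
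$n_i\in\{1,m_i\}$. By (ii),
\[
\rho=\prod_i \frac{m_{i+1}}{n_i}.
\]
Since $\rho\neq1$, we have $n_i=1<m_i$ for some $i$, which we take to be $0$.

Consider now the components that are reached from $C_1$ by passing repeatedly
to a child. They include those of the cycle. Each of them has a pole, where it
meets another one, and its remaining corners are the poles of its children.
Since $D$ is connected, they exhaust $D$. Assigning to each component its pole
is thus a bijection from the vertices to the edges of the dual graph, and the
removal of the edge $q_0$ of the cycle leaves a tree. This proves
Proposition~\ref{structure}.\qed

\section{From the cycle to the Kato surface}\label{sec:kato}

Let us recall the definition of Kato surfaces~\cite{kato,dloussky}. Let
$B\subset\C^2$ be a ball around the origin, for some Hermitian norm, and $\Pi$
a composition of blowups over the origin. Let $\sigma$ be a holomorphic
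embedding of a neighborhood of $\overline B$, with
$\sigma(\overline B)\subset\Pi^{-1}(B)$ and $\sigma(0)\in\Pi^{-1}(0)$. Gluing
the two boundary spheres of
\[
\Pi^{-1}(\overline B)\setminus\sigma(B)
\]
by $\sigma\circ\Pi$ produces a compact surface $K(\Pi,\sigma)$. A \emph{Kato
surface} is a minimal surface with $b_2>0$ obtained from some $K(\Pi,\sigma)$
by contracting exceptional curves of the first kind. We will show that $M$
itself is of the form $K(\Pi,\sigma)$.

\subsection{Cutting the cycle}

Let $q_0$, $C_0$ and $C_1$ be as in Proposition~\ref{structure}. Put
$m_1=m_{C_1}$, and let $k$ be the order of $X$ along $C_0$. On a bidisk
$\{|x|,|y|<2r\}$ centered at $q_0$, we have $C_0=\{y=0\}$, $C_1=\{x=0\}$ and
\[
X=x^{km_1-1}y^k\left(x\del{x}-m_1y\del{y}\right).
\]
The map $(z,w)=(x^{m_1}y,x)$ sends the complement of $C_1$ in the bidisk
biholomorphically onto
\[
\Omega=\{0<|w|<2r,\ |z|<2r|w|^{m_1}\},
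\]
and transforms $X$ into $z^k\,\partial/\partial w$. Let $j:\Omega\to M$ be its
inverse. Put $\epsilon=r^{m_1+1}$ and $P=\{|z|<\epsilon,\ |w|<2r\}$. For
$(z,w)\in P$ with $z\ne0$, the completeness of $X$ allows us to define
\begin{equation}\label{Psi}
\Psi(z,w)=\phi_{(w-r)/z^k}\bigl(j(z,r)\bigr)\in M\setminus D.
\end{equation}
This map sends $z^k\,\partial/\partial w$ to $X$. It is a local biholomorphism,
because the curve $z\mapsto j(z,r)$ is transverse to $X$. It agrees with $j$
where both are defined, because the slices $\{z=\text{const}\}$ of
$\Omega\cap P$ are annuli containing $w=r$. Together, $\Psi$ and $j$ give a
local biholomorphism
\[
\Psi:P\setminus\{0\}\to M.
\]

Let $H=j(\{|z|\leq\epsilon,\ |w|=r\})$. This is a compact solid torus, which
meets $D$ along the boundary of the disk $L=\{y=0,\ |x|<r\}\subset C_0$. Let
$\widehat M$ be the surface obtained by gluing $P$ to $M\setminus H$, each
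point of $P\cap\{|w|>r\}$ being identified with its image by $j$. It is
Hausdorff: if a sequence in $P\cap\{|w|>r\}$ converges to a point of $P$ with
$|w|=r$, its image converges to a point of $H$. Let $\sigma:P\to\widehat M$ be
the inclusion. The vector fields $X$ and $z^k\,\partial/\partial w$ define a
vector field $\widehat X$ on $\widehat M$. The inclusion of $M\setminus H$ and
the map $\Psi$ define a local biholomorphism
\begin{equation}\label{iota}
\iota:\widehat M\setminus\{\sigma(0)\}\to M,\qquad \iota\circ\sigma=\Psi.
\end{equation}

The curve $(D\setminus H)\cup\sigma(\{z=0\})$ is the union of the disk $L$ and
of a compact curve $\widehat D$, which meet at $q_0$. The components of
$\widehat D$ are those of $D$, except that $C_0$ is replaced by the rational
curve $\widehat C_0=(C_0\setminus\overline L)\cup\sigma(\{z=0\})$. On this
curve, the corner $q_0$, of exponent $1$, has given way to the ordinary point
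$\sigma(0)$. Hence the components of $\widehat D$ still satisfy (a) of
Proposition~\ref{structure}, and the dual graph of $\widehat D$ is the tree
in~(b).

\subsection{Contracting the tree}

\begin{lemma}\label{contraction}
The germ $(x^{m_1}y,x)$ at $q_0$ extends to a holomorphic map
$\Pi=(\Pi_1,\Pi_2)$ from a neighborhood of $\widehat D$ in $\widehat M$ to
$\C^2$, which vanishes on $\widehat D$. The zero set of $\Pi_1$ is
$\widehat D\cup L$, and its order along $\widehat C_0$ is at least $2$.
\end{lemma}

\begin{proof}
Call \emph{clock} a pair $(u,t)$ of local functions such that
\[
\widehat Xu=0,\qquad \widehat Xt=1,
\]
where $u$ is holomorphic with zero set $\widehat D\cup L$ and $t$ is
meromorphic with poles contained in this curve. We claim that \emph{a germ of
clock at the pole of a component $E$ of $\widehat D$ extends along all of $E$}.

Let $q\in E$ be different from the pole. Take the coordinates of (i) or (ii) at
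$q$, so that $E=\{y=0\}$, and put
\[
(\zeta,t_q)=(y,\,xy^{-b})\qquad\text{or}\qquad
(\zeta,t_q)=(x^{m/n}y,\,x^{-a}y^{-b}),
\]
respectively. At the ordinary points of $E$ close to $q$, any branch of $\zeta$
is a first integral that vanishes simply along $E$, and $\widehat Xt_q=1$;
see~(\ref{pair}). The clocks at these points are thus the pairs
\begin{equation}\label{clock}
\bigl(\beta(\zeta),\,t_q+\tau(\zeta)\bigr),
\end{equation}
where $\beta\not\equiv0$ is a holomorphic germ with $\beta(0)=0$ and $\tau$ is
a meromorphic germ. When $\alpha(E,q)=1$, the function $\zeta$ is single-valued
and~(\ref{clock}) is a clock at $q$ as well. Hence the given clock can be
continued along every path in $E$ that avoids the pole and, if $m_E\geq2$, the
corner $q^*$ of exponent $1/m_E$. The complement of these points is $\C$ or
$\C^*$. Its fundamental group is generated by a small loop around the pole, so
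the continuation is single-valued. At $q^*$ we have $n=m_E$ and, as $m$ and $n$
are coprime, a turn around $q^*$ multiplies $\zeta$ by a primitive $n$-th root
of unity. Therefore $\beta$ and $\tau$ are functions of $\zeta^n=x^my^n$, and
the clock extends to $q^*$. This proves the claim, and shows that the order of
$u$ along $E$ is a positive multiple of $m_E$.

Start with the clock $(x^{m_1}y,\,x^{1-km_1}y^{-k})$ at the pole $q_0$ of
$C_1$, and apply the claim from each component to its children. Since the dual
graph is a tree, we obtain a clock $(u,t)$ on a neighborhood of $\widehat D$.
Put
\[
\Pi=(u,\,u^kt).
\]
Near $q_0$, this is $(x^{m_1}y,x)$. The assertions on $\Pi_1$ hold because
$m_{C_0}\geq2$.

It remains to see that the meromorphic function $\Pi_2$ has positive order
along every component $E$ of $\widehat D$. If not, the maximum of
$-\mathrm{ord}_E\Pi_2/\mathrm{ord}_E\Pi_1$ is a fraction $d/e$ with $d\geq0$
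and $e\geq1$. The function $\Pi_1^d\,\Pi_2^e$ is then holomorphic near
$\widehat D$, hence constant on $\widehat D$. It vanishes at $q_0$, but has
order $0$ along a component where the maximum is attained. This is a
contradiction.
\end{proof}

We shrink the domain of $\Pi$ so that $\Pi_2=x$ on the part of $L$ that it
contains. Then $\Pi^{-1}(0)=\widehat D$ is compact, so $\Pi$ restricts to a
proper map from a connected neighborhood $\widehat U$ of $\widehat D$ to a ball
$U\subset P$ around the origin. For small $w\neq0$, the fiber over $(0,w)$ is
the single point $j(0,w)\in L$, near which $\Pi=j^{-1}$. Hence $\Pi$ has degree
one and is bimeromorphic. After shrinking $U$, it is a composition of blowups
over the origin~\cite[Ch.~III, \S4]{BHPV}.

The germ $\Pi\circ\sigma$ vanishes on $\{z=0\}$, and its first component is
divisible by $z^2$. Its differential at the origin is thus of the form
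$(z,w)\mapsto(0,cz)$. For small $\eta>0$, this is a strict contraction for the
norm $(|z|^2+\eta|w|^2)^{1/2}$. A small ball $B$ for this norm satisfies
$\overline B\subset U$ and $\sigma(\overline B)\subset\Pi^{-1}(B)$. The compact
surface $K=K(\Pi,\sigma)$ is therefore defined.

\begin{exem}
In the first configuration of~\cite[\S3]{guillot}, the curves $C_0$ and $C_1$
meet twice, and a third curve $C_2$ meets $C_0$. The self-intersections of
$C_0$, $C_1$, $C_2$ are $-3$, $-2$, $-3$, and the numbers $m_C$ are $3$, $2$,
$1$. The curve $\widehat C_0$ has self-intersection $-1$, and the divisor of
$\Pi_1$ is $L+2C_1+3\widehat C_0+C_2$.
\end{exem}

\subsection{The covering}

\begin{proof}[Proof of Theorem A]
The maps $\iota$ and $\Psi\circ\Pi$ are holomorphic on the connected set
$\widehat U\setminus\widehat D$. They agree near the points of
$L\setminus\{q_0\}$ close to $q_0$, where $\Pi=j^{-1}$ and $\iota$ is the
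inclusion. Hence they are equal and, by~(\ref{iota}),
\[
\iota\circ(\sigma\circ\Pi)=\Psi\circ\Pi=\iota
\qquad\text{on }\widehat U\setminus\widehat D.
\]
The restriction of $\iota$ to $\Pi^{-1}(\overline B)\setminus\sigma(B)$ thus
descends to a local biholomorphism $K\to M$. Since $K$ is compact and $M$ is
connected, this is a covering. The image of $\Psi$ does not contain $q_0$: it
meets $D$ only at the points $j(0,w)$, $w\neq0$. So $\iota^{-1}(q_0)=\{q_0\}$,
the covering has one sheet, and $M$ is biholomorphic to $K$.

In particular, $M$ is compact. Its image in $S$ is closed and dense, so no
singular point was removed in~\S\ref{sec:res}. The minimal resolution
$S_{\min}$ of $S$ is obtained from $M$ by contracting exceptional curves of the
first kind. It contains a curve of negative self-intersection, so
$b_2(S_{\min})>0$.

We must finally check that $S_{\min}$ is a minimal surface. Since
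$\iota=\Psi\circ\Pi$, every point of $M\setminus D$ is of the form $\Psi(z,w)$
with $z\neq0$, and $X$ does not vanish there. Suppose that $E\subset S_{\min}$
is an exceptional curve of the first kind. It is not contracted to $p$, by the
minimality of the resolution. Its normal bundle is negative, so $X$ is tangent
to it. Then $X|_E$ is a non-zero vector field on a rational curve. It has a
zero, which must lie over $p$, and the image of $E$ provides a separatrix
through $p$. This contradiction shows that $S_{\min}$ is a Kato surface.
\end{proof}

\end{document}
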